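# Dispersive decay for the intermediate long wave equation: the quartic lifespan, and global decay outside the soliton cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Saut showed that solutions of the intermediate long wave equation with localized data of size $\epsilon$ decay like linear waves up to time $\epsilon^{-2}$. They conjectured that this persists up to time $\epsilon^{-3}$. We prove the conjecture, with a necessary correction to its right tail, and show that $\epsilon^{-3}$ is optimal. We also prove that the same decay holds for all time outside a cone $|x|\le C\epsilon^2t$. Both decay results follow from a pointwise estimate for data that are only small in $L^1\cap L^2$.

## 1. Introduction

We study real solutions on the line of the intermediate long wave equation

$$\phi_t=iA(D)\phi+\phi\phi_x,\qquad A(\xi)=\xi^2\coth\xi-\xi,\qquad D=-i\partial_x. \tag{ILW}$$

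Let $\mathcal T=-i\tanh D$. We consider $t\ge1$; times $t\le-1$ follow from the symmetry $\phi(-t,-x)$. For $j=0,1$ put

$$\Lambda(t,x)=\min\{1,\ t^{-1/3}\langle t^{-1/3}x\rangle^{1/2}\},\qquad \omega_j(t,x)=t^{-1/2}\Lambda(t,x)^{j-1/2}.$$

For $|x|\le t$ we have $\omega_0\approx t^{-1/3}\langle t^{-1/3}x\rangle^{-1/4}$ and $\omega_1\approx t^{-2/3}\langle t^{-1/3}x\rangle^{1/4}$. For $|x|\ge t$ both equal $t^{-1/2}$.

### Previous results

Ifrim and Saut [IS] proved that if $\|\langle x\rangle\phi_0\|_2\le\epsilon\ll1$, then $|\mathcal T^j\phi|\lesssim\epsilon\omega_j$ for $t\ll\epsilon^{-2}$, with extra decay stated for $x>0$. They conjectured the same for $t\ll\epsilon^{-3}$, the time scale obtained for KdV by Ifrim, Koch and Tataru [IKT]. To my knowledge, [IS] is the best previous pointwise decay result for (ILW).

As $t\to\infty$, virial arguments give local $L^2$ decay in certain regions, without pointwise rates [MPS, LP]. The formal inverse scattering scheme is due to Kodama, Ablowitz and Satsuma [KAS]. Perry and Wu [PW] made the direct problem rigorous and left the inverse problem open. See [HKV, KVW] for the Lax operator and its conserved quantities.

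### New results

With a small absolute constant $c_0>0$, set

$$\Omega_j(t,x)=\omega_j(t,x)\exp\big(-c_0(t^{-1/3}x_+)^{3/4}\big).$$

**Theorem 1.** There are absolute constants $\sigma,c_0,C_0>0$ with the following property. Let $\|\phi_0\|_1+\|\phi_0\|_2\le\epsilon\le\sigma$ and $t\ge1$. For almost every $x$ such that

$$t^{1/3}\int_{|y-x|\le C_0\epsilon^2t}|\phi_0(y)|\,dy\le\sigma, \tag{1.1}$$

we have

$$|\mathcal T^j\phi(t,x)|\lesssim\int\Omega_j(t,x-y)\,|\phi_0(y)|\,dy,\qquad j=0,1.$$

In particular, $\|\phi(t)\|_\infty\lesssim t^{-1/3}\|\phi_0\|_1$ for $1\le t\le\sigma^3\|\phi_0\|_1^{-3}$.

**Theorem 2.** There are absolute constants $c,C>0$ with the following property. Let $\|\langle x\rangle\phi_0\|_2\le\epsilon\le c$ and $t\ge1$. Then

$$|\mathcal T^j\phi(t,x)|\lesssim\epsilon\,\omega_j(t,x)\Big(e^{-c(t^{-1/3}x_+)^{3/4}}+\langle x_+\rangle^{-1/2}\Big),\qquad j=0,1, \tag{1.2}$$

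holds

* (a) for almost every $x\in\mathbb R$, if $t\le c\epsilon^{-3}$;
* (b) for almost every $x$ with $|x|\ge C\epsilon^2t$, with no upper bound on $t$.

**Theorem 3 (sharpness).**

* (a) Let $f\in C_c^\infty$ be real with $\int f<0$. For small $\epsilon$, the solution with data $\epsilon f$ satisfies $\|\phi(t)\|_\infty\ge c_f\epsilon^2$ for all $t$. So the time scale in Theorem 2(a) is optimal.
* (b) Given $j$, $t\ge1$ and $x\ge t^{1/3}$, there is a real Schwartz $f$ with $\|\langle y\rangle f\|_2\le1$ such that the solution with data $\epsilon f$ satisfies $|\mathcal T^j\phi(t,x)|\gtrsim\epsilon\omega_j(t,x)x^{-1/2}$ for all small $\epsilon$.

For $x\le t^{1/3}$, (1.2) is exactly the conjectured bound. For $x>t^{1/3}$, the bounds printed in the arXiv version of [IS] decay like $x^{-1+}$ and $x^{-1}$. By Theorem 3(b) these fail far to the right, already at $t=1$. The first term of (1.2) is dominated by the printed bounds, and the second is attained. Thus Theorem 2(a) proves the conjectured estimate wherever it can hold.

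### Method

We use the linear problems of [KAS] and a reconstruction formula as in [KAS, PW]. The passage to a $\bar\partial$-problem and the removal of its diagonal part follow ideas from nonlinear steepest descent [DZ, DMM].

The new ingredient is the choice of eigenfunction. For each observation point $(t,x)$, we normalize the eigenfunction of frequency $a$ at $x+tA'(a)$, the foot of the backward ray. The resulting $\bar\partial$-problem has coefficients bounded by local averages of $|\phi_0|$, and a Neumann series solves it. Bound states and reflection coefficients never enter.

We use two known facts about (ILW):

* It is globally well posed in $L^2$, with continuous flow and conserved $L^2$ norm [IS, CLOP].
* Schwartz data give solutions in $C^\infty(\mathbb R;\mathcal S)$ ([ABFS] and [LP, Theorem 1.1]).

## 2. The linear problems

Put $q=\phi/2$, so that $q_t=iA(D)q+2qq_y$. By approximation in $L^1\cap L^2$, it suffices to prove Theorem 1 with $q$ in place of $\phi$ and

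$$q_0\in C_c^\infty,\qquad\|q_0\|_1+\|q_0\|_2\le\epsilon\le\sigma.$$

The factor 2 leaves room for this approximation in the hypotheses. Implicit constants are absolute and independent of $\sigma$, which is chosen small at the end.

### 2.1. The Lax pair

Let $Z(k)=k/(1-e^{-2k})$. Then

$$Z(-k)=Z(k)-k=e^{-2k}Z(k),\qquad A(k)=k(2Z(k)-1)-k^2. \tag{2.1}$$

For $f$ holomorphic in $0<\operatorname{Im}y<2$, write $e^{-2D}f(y)=f(y+2i)$. Define

$$p_\zeta(\eta)=\eta-\zeta(1-e^{-2\eta}),\qquad L_\zeta=p_\zeta(D)+q,\qquad B_\zeta=i\partial_y^2+(2\zeta-1)\partial_y-2iz,$$

where $z=Z(D)q$. The function $z$ extends holomorphically to the strip, and $e^{-2D}z=z-Dq$. Hence

$$[B_\zeta,L_\zeta]=iq_{yy}-q_y+2z_y+2qq_y-2q_yL_\zeta=q_t-2q_yL_\zeta. \tag{2.2}$$

So $\partial_t-B_\zeta$ preserves solutions of $L_\zeta f=0$. With $\theta=ky+tA(k)$, (2.1) gives

$$L_{Z(k)}e^{i\theta}=e^{i\theta}L_{Z(-k)},\qquad(\partial_t-B_{Z(k)})e^{i\theta}=e^{i\theta}(\partial_t-B_{Z(-k)}). \tag{2.3}$$

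### 2.2. Green functions

We always write $k=a+i\tau$. From the formula for $Z$,

$$Z'(a)\approx\min(1,Z(a))\approx Z(a)/\langle a_+\rangle,\qquad |Z''(k)|\lesssim Z'(a)\quad(|\tau|\le1).$$

Fix $0<b\le1/20$ so small that $Z(k)/Z(a)$ and $Z'(k)/Z'(a)$ are within $1/10$ of $1$ for $|\tau|\le8b$. On this strip $Z$ is injective, $\operatorname{Re}Z>0$, and $\partial_a\log|Z(k)|\approx\langle a_+\rangle^{-1}$.

Koebe's one-quarter theorem gives, for $|\operatorname{Im}k'|\le7b$ and all $\zeta\in\mathbb C$,

$$\frac{|Z'(k')|}{|\zeta-Z(k')|}\lesssim1+\frac1{|k-k'|}. \tag{2.4}$$

Here $k$ is the preimage of $\zeta$ in $|\tau|<8b$. The last term is omitted if there is none.

Let $\Sigma=\{|\tau|<2b\}$ and $\gamma=i/(1-2\zeta)$. For $\zeta\ne0$ there are two cases.

* If $\zeta=Z(k)$ with $k\in\Sigma$, take any $\rho\in[3b,5b]$, and put $\gamma^*=i/(1-2Z(-k))$ and $N(y)=\gamma+\gamma^*e^{iky}$.
* If $\zeta\notin Z(\Sigma)$, put $\rho=b$ and $N=\gamma$. Here $|\gamma|\lesssim\langle\zeta\rangle^{-1}$, and terms containing $\gamma^*$ are omitted below.

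In the first case the poles of $\gamma$ and $\gamma^*$ at $k=0$ cancel in $N$, and

$$|\gamma|+|\gamma^*|\lesssim1+|k|^{-1},\qquad|N(y)|\lesssim\langle y\rangle e^{|\tau y|}. \tag{2.5}$$

Define

$$G^\pm(y)=\frac1{2\pi}\int_{\operatorname{Im}\eta=\pm\rho}\frac{e^{i\eta y}}{p_\zeta(\eta)}\,d\eta,\qquad G^0=G^+1_{y>0}+G^-1_{y<0}.$$

The residue theorem gives $G^--G^+=N$. Thus $G^+=G^0-N1_{y<0}$ and $G^-=G^0+N1_{y>0}$.

**Lemma 2.1.** Uniformly in $\zeta$, $\|e^{\pm\rho y}G^\pm\|_2+\|e^{\rho|y|}G^0\|_2\lesssim1$.

*Proof.* Let $\eta=a\pm i\rho$. Then $|p_\zeta(\eta)|=|\eta|\,|1-\zeta/Z(\eta)|$, which is $\gtrsim1$ by (2.4). Choose $a_0$ with $|Z(a_0\pm i\rho)|=|\zeta|$. The lower bound on $\partial_a\log|Z|$ gives $|1-\zeta/Z(\eta)|\gtrsim\min(1,|a-a_0|/\langle a\rangle)$. Hence $|p_\zeta(\eta)|\gtrsim\min(\langle a\rangle,\langle a-a_0\rangle)$. Apply Plancherel. ∎

For $\zeta\notin[0,\infty)$, let $\Gamma^\pm$ be the inverse Fourier transform of $1/p_\zeta(\eta\pm i0)$. By residues,

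$$\Gamma^+=\Gamma^0-\gamma1_{y<0},\qquad\Gamma^-=\Gamma^0+\gamma1_{y>0},\qquad\Gamma^0=G^0+\operatorname{sgn}(\tau)\gamma^*e^{iky}1_{\tau y>0}. \tag{2.6}$$

### 2.3. Solution spaces and their transport

Consider functions $f$ holomorphic in $0<\operatorname{Im}y<2$ and smooth up to the boundary. Write $f\in\mathcal A_\rho$ if the functions $\operatorname{sech}(\rho\,\cdot)f(\cdot+ih)$, $0\le h\le2$, are bounded in every $H^n$. Write $f\in\mathcal B$ if the functions $f'(\cdot+ih)$ are bounded in $\mathcal S$.

Let $\mathcal N_k$ be the span of $1$ and $(e^{iky}-1)/k$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$.

**Lemma 2.2.**

(a) For $k\in\Sigma$, the kernel $V_t(k)$ of $L_{Z(k)}$ in $\mathcal A_\rho$ is two-dimensional and independent of $\rho$. Also $V_t(k)=e^{iky}V_t(-k)$. The space $V_0(k)$ consists of the continuous $f$ with $f+G^+*(q_0f)\in\mathcal N_k$.

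(b) For $\zeta\notin[0,\infty)$ with $|1-2\zeta|>\epsilon$, the kernel $E_t(\zeta)$ of $L_\zeta$ in $\mathcal B$ is one-dimensional. It consists of the bounded $f$ for which $f+\Gamma^\pm*(qf)$ is constant, and that constant is $f(\pm\infty)$. If $|1-2\zeta|\ge1/2$, then $\|f\|_\infty\le C_{q,t}\max_\pm|f(\pm\infty)|$.

(c) Each element of $V_0(k)$ or $E_0(\zeta)$ extends uniquely to a solution of $f_t=B_\zeta f$ with values in $V_t(k)$ or $E_t(\zeta)$. This *transport* is linear and holomorphic in the spectral parameter. The two transports agree where both apply, and on $E$ they preserve $f(\pm\infty)$.

*Proof.* (a) Let $Kf=G^-*(\chi f)+G^+*((1-\chi)f)$. By Lemma 2.1, $K$ maps $\cosh(\rho y)L^2$ to $\cosh(\rho y)L^\infty$ with norm $O(1)$. Since $\|q(t)\|_2\le\epsilon$, the operator $1+Kq$ is invertible on the latter space.

For fixed $k$ we have $|p_\zeta(\eta)|\ge c_k(\langle\eta\rangle+|e^{-2\eta}|)$ on the two lines. So $K$ gains one derivative in the weighted Sobolev spaces, and its output extends to the strip. Bootstrapping gives $(1+Kq)^{-1}\mathcal N_k\subset V_t(k)$.

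For the reverse inclusion, it suffices to show that $f\in\mathcal A_\rho$ and $p_\zeta(D)f=0$ imply $f\in\mathcal N_k$. Put $f_1=f/(1+e^{-y})$, $f_2=f-f_1$, and $f_3=p_\zeta(D)f_1=-p_\zeta(D)f_2$. Then $e^{\rho|y|}f_3\in L^2$, $f_1=G^-*f_3$ and $f_2=-G^+*f_3$. Hence $f=N*f_3\in\mathcal N_k$.

The kernels are nested in $\rho$ and have equal dimension, so they coincide. The remaining claims follow from (2.3) and from $K(q_0f)=G^+*(q_0f)+N*(\chi q_0f)$.

(b) We have $D(\Gamma^\pm*f)=\frac{Z}{Z-\zeta}(D)f$. This multiplier is smooth and bounded. Its product with $e^{-h\eta}$, $0\le h\le2$, grows at most polynomially, together with all derivatives. So bounded solutions of the integral equation lie in $E_t(\zeta)$. The converse holds because the kernel of $p_\zeta(D)$ in $\mathcal B$ consists of constants.

Suppose $\tau>0$ or $\zeta\notin Z(\Sigma)$. Then $\Gamma^-=G^0+N1_{y>0}$, and $|N|\le M:=C(1+|\gamma|)$ on $y>0$. Use the weight $w(y)=\exp(4M\int_{-\infty}^y|q|)$. On $wL^\infty$, the $N$ part of $f\mapsto\Gamma^-*(qf)$ has norm at most $1/4$. Since $M\epsilon\lesssim1$,

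$$w(y')/w(y)\le e^{4M\epsilon|y-y'|^{1/2}}\lesssim e^{b|y-y'|}.$$

So the $G^0$ part has norm $O(\epsilon)$. This gives the dimension and the bound. If $\tau<0$ or $\zeta\notin Z(\Sigma)$, the reflected argument applies to $\Gamma^+$.

(c) The constructions above give local frames that are smooth in $t$ and holomorphic in the spectral parameter. By (2.2), $f_t=B_\zeta f$ is a linear ODE for the coordinates of $f$, with holomorphic coefficients. Uniqueness gives the compatibility. Finally, $B_\zeta f$ vanishes at $\pm\infty$ for $f\in\mathcal B$. ∎

Let $\Pi$ be the multiplier $(1-e^{-2(\eta+i0)})^{-1}$, and put $\Phi=\Pi q(t)$. Since $q$ is real,

$$2\operatorname{Re}\Phi=q,\qquad2i\operatorname{Im}\Phi=\coth(D)q+\text{const}. \tag{2.7}$$

**Lemma 2.3.** Let $f_\zeta\in E_t(\zeta)$ with $f_\zeta(+\infty)=1$. Then $\zeta(f_\zeta-1)\to\Phi$ pointwise as $\zeta\to-\infty$.

*Proof.* The $f_\zeta$ are uniformly bounded, by the proof of Lemma 2.2(b). So are their derivatives, by induction from $Df_\zeta=-\frac Z{Z-\zeta}(D)(qf_\zeta)$. Hence $qf_\zeta$ is bounded in $\mathcal S$. Now

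$$\zeta(f_\zeta-1)=\Pi\,\frac{|\zeta|}{Z(D)+|\zeta|}(qf_\zeta).$$

The multipliers $|\zeta|/(Z+|\zeta|)$ have uniformly bounded derivatives and tend to $1$ locally. Thus $f_\zeta\to1$ uniformly, so $qf_\zeta\to q$ in $\mathcal S$, and the claim follows. ∎

## 3. Scales

Fix $t\ge1$. We have

$$A''(a)=\frac{2(\cosh a\,(\sinh^2a+a^2)-2a\sinh a)}{\sinh^3a}.$$

The numerator is at least $2(\sinh a-a)^2$. With the asymptotics at $0$ and $\infty$, this gives $A''(a)\approx\tanh a$ and $A'(a)\approx\min(a^2,|a|)$. Define

$$\kappa=t^{-1/3},\quad\lambda(a)=(\kappa^2+\tanh^2a)^{1/2},\quad\ell(a)=(t\lambda(a))^{1/2},\quad X(a)=tA'(a).$$

These functions are even and satisfy

$$\ell\ge\kappa^{-1},\qquad\lambda\ell\ge1,\qquad|(1/\ell)'|\le\tfrac12,\qquad\lambda\approx\Lambda(t,X),\qquad\ell\lesssim\kappa^{-1}\langle\kappa X\rangle^{1/4}. \tag{3.1}$$

Put $\lambda_0=\max(\kappa,\epsilon/\sigma)\le1$ and $R=C_1t\lambda_0^2$. Choose the absolute constant $C_1\ge1$ so that

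$$X(a)+\ell(a)\le R/10,\qquad t|\operatorname{Im}A(k)|\le|\tau|R/10\qquad\text{for }|k|\le\lambda_0. \tag{3.2}$$

Call $x$ **good** if $\int_{|y-x|\le R}|q_0|\le\sigma\kappa$. Until the end of §6.1 we work at a good point, translated to $x=0$. Thus

$$\int_{|y|\le R}|q_0|\le\sigma\kappa,\qquad\|q_0\|_1\le\epsilon\le\sigma\lambda_0. \tag{3.3}$$

Set

$$e_y(a)=\exp\Big(-\frac{b|y-X(a)|}{2\ell(a)}\Big),\qquad Q(a)=\int e_y(a)|q_0(y)|\,dy,\qquad H=\frac{\ell Q}\lambda.$$

**Lemma 3.1.** For all $y$, $\int\ell\,e_y^{1/2}da\lesssim1$ and $\int\lambda^je_y\,da\lesssim\Omega_j(t,-y)$.

*Proof.* Since $\lambda^j=t^{-1/2}\ell\lambda^{j-1/2}$, it suffices to show, for $|p|\le1/2$, that

$$\int\ell\lambda^pe_y^{1/2}\,da\lesssim\Lambda(t,y)^p\exp\big(-c(\kappa\max(-y,0))^{3/4}\big).$$

The region $|a|\le\kappa$ contributes $O(\kappa^pe^{-c\kappa|y|})$. For $a\ge\kappa$ we have $X'\approx\ell^2$, so $\ell\,da\approx dX/\ell$.

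The range $y/2\le X\le2y$ occurs only if $y>0$. On it, $\lambda$ and $\ell$ are constant up to bounded factors, so it contributes $O(\Lambda(t,y)^p)$.

Elsewhere $|y-X|\gtrsim|y|+X$, so (3.1) gives $e_y^{1/2}\le\exp(-c(\kappa|y|+\kappa X)^{3/4})$. As $\lambda^p\lesssim\kappa^p\langle\kappa X\rangle^{1/4}$, this range contributes $O(\kappa^pe^{-c(\kappa|y|)^{3/4}})$. Finally, $\kappa^p\lesssim\Lambda(t,y)^p\langle\kappa y\rangle^{1/4}$. ∎

**Lemma 3.2.** We have $Q/\lambda\lesssim\sigma$ and $\int H\,da\lesssim\sigma$. Moreover,

$$\sup_{k\in\mathbb C}\int_\Sigma f(k')\Big(1+\frac1{|k-k'|}\Big)d^2k'\lesssim\sigma \tag{3.4}$$

for each of the two functions

$$f=He^{-\ell|\tau|/2},\qquad f=\frac{\ell}{\lambda+|\tau|}\int_{|y|\le R}e_y|q_0|\,dy.$$

*Proof.* If $|y|>R$ and $|a|\le\lambda_0$, then $|y-X|/\ell\gtrsim(\lambda_0/\kappa)^{3/2}$, so $e_y^{1/2}\lesssim\kappa/\lambda_0$. If $|a|\ge\lambda_0$, then $\lambda\gtrsim\lambda_0$. Hence

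$$\frac Q\lambda\lesssim\int e_y^{1/2}\big(\kappa^{-1}1_{|y|\le R}+\lambda_0^{-1}\big)|q_0|\,dy.$$

The first two claims follow from (3.3) and Lemma 3.1.

Next, if $0\le P\lesssim\sigma\ell$ and $\int P\,da\lesssim\sigma$, then

$$\int P(a')\big(\ell(a')|a-a'|\big)^{-1/2}da'\lesssim\sigma. \tag{3.5}$$

Indeed, use the integral bound where $\ell(a')|a-a'|\ge1$. Elsewhere $\ell(a')\approx\ell(a)$ by (3.1), and the pointwise bound suffices.

To prove (3.4), use $|k-k'|^{-1}\le|a-a'|^{-1/2}|\tau-\tau'|^{-1/2}$ and integrate in $\tau'$. For the first $f$, apply (3.5) with $P=H$. For the second, note that

$$\int_{|\tau'|<2b}\frac{1+|\tau-\tau'|^{-1/2}}{\lambda+|\tau'|}\,d\tau'\lesssim\lambda^{-1/2}\le\kappa^{-1}\ell^{-1/2},$$

and take $P=\kappa^{-1}\ell\int_{|y|\le R}e_y|q_0|$. ∎

## 4. An eigenfunction adapted to the observation point

### 4.1. Three eigenfunctions at time zero

On $Z(\Sigma)$, regard $a=\operatorname{Re}k$ as a function of $\zeta$. For other $\zeta\neq0$, define $a$ by $|\zeta|=r(a):=|Z(a+2ib)|$. Then $a(\zeta)$ is locally Lipschitz on $\mathbb C\setminus\{0\}$ and invariant under conjugation. Put

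$$\chi_a(y)=\chi\Big(\frac{y-X(a)}{\ell(a)}\Big),\qquad\text{so that}\qquad|\partial_a\chi_a|\lesssim\frac{\ell\,|\tanh a|}\lambda1_{|y-X|\le\ell}. \tag{4.1}$$

Note that $\chi_aq_0=0$ for $\zeta$ near $0$ or $\infty$.

For $k\in\Sigma\setminus\{0\}$ and $f\in V_0(k)$, write $f+G^+*(q_0f)=\alpha_0+\beta_0e^{iky}$. For a bounded function $\psi(y)$, define the linear functionals

$$\alpha_\psi(f)=\alpha_0+\gamma\int\psi q_0f,\qquad\beta_\psi(f)=\beta_0+\gamma^*\int\psi e^{-iky}q_0f.$$

The conditions $\alpha_{\chi_a}(f)=\alpha$ and $\beta_\psi(f)=\beta$ are equivalent to

$$f(y)+\int\mathcal K_\psi(y,y')q_0(y')f(y')\,dy'=\alpha+\beta e^{iky}, \tag{4.2}$$

where

$$\mathcal K_\psi=G^0(y-y')+\gamma\big(\chi_a(y')-1_{y<y'}\big)+\gamma^*e^{ik(y-y')}\big(\psi(y')-1_{y<y'}\big).$$

For a family $f(k)\in V_0(k)$, put $f^*(k)=e^{iky}f(-k)$. Since $G^+_{Z(k)}=e^{iky}G^+_{Z(-k)}$, this operation interchanges $\alpha_\psi$ and $\beta_\psi$.

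Let $\Sigma_0=\{|\tau|\le b/\ell(a)\}$ and $\mathbb D=\{|k|\le b\lambda_0\}$. Define $F,I,J$ by (4.2) with $(\alpha,\beta)=(1,0)$ and the following choices.

| Function | $\psi$ | Parameter domain |
|---|---|---|
| $F$ | $\psi_F=\chi_a$ | $\Sigma_0$ |
| $I$ | $\psi_I=1_{y>-R\operatorname{sgn}\tau}$ | $\mathbb D\setminus\mathbb R$ |
| $J$ | $\psi_J=1_{\tau>0}$ | $\zeta\notin[0,\infty)\cup Z(\tfrac12\mathbb D)$ |

The kernel for $F$ is $G^0(y-y')+N(y-y')(\chi_a(y')-1_{y<y'})$, which is regular at $k=0$. The kernel for $J$ is $\Gamma^+(y-y')+\gamma\chi_a(y')$, and this also defines $J$ outside $Z(\Sigma)$.

For $R/10\le r\le R$ put

$$w_r(y)=\exp\big(|\tau|(|y|-r)_++b(|y|-R)_+\big).$$

**Lemma 4.1.** In each of the three cases, (4.2) is uniquely solvable, and:

* $|F|\lesssim1$ on $|y-X|\le\ell$.
* The integral operator for $I$ has norm at most $1/2$ on $w_rL^\infty$. In particular, $|I|\le2$ on $[-R,R]$.
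* $|J|\le2$, and $J\in E_0(\zeta)$.

*Proof.* In each case we show that the integral operator has norm $O(\sigma)$ on a space $wL^\infty$. Since $q_0$ has compact support, this also gives uniqueness among continuous functions.

For $J$, take $w=1$. The kernel is $G^0+O(1/\lambda_0)$, so Lemma 2.1 and (3.3) suffice. Also $|1-2\zeta|\gtrsim\lambda_0\ge\epsilon/\sigma$, so Lemma 2.2(b) applies.

In the other cases $\log w$ will be $3b$-Lipschitz, so $G^0$ contributes $O(\epsilon)$. We estimate the rest of the kernel.

For $F$, this part is supported where $|y-y'|+|y'-X|\le|y-X|+2\ell$. If $|k|\ge\lambda_0$, use $w=e^{2b|y-X|/\ell}$ and $|N(y)|\lesssim\lambda_0^{-1}e^{b|y|/\ell}$. If $|k|\le\lambda_0$, use $w=e^{2b|y-X|/\ell+b(|y|-R)_+}$, and split the integral as follows.

* For $|y'|\le R$, use $|N(y)|\lesssim\kappa^{-1}e^{2b|y|/\ell}$. This follows from (2.5), because $\ell\approx\kappa^{-1}$ when $|k|\le\kappa$. By (3.3) the contribution is $O(\sigma)$.
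* For $|y'|>R$, the kernel vanishes unless $y$ has the sign of $y'$ and $|y|\ge|y'|$. There $|N(y-y')|w(y')/w(y)\lesssim\langle y-y'\rangle e^{-b|y-y'|}$. The contribution is $O(\epsilon)$.

For $I$, take $w=w_r$. If $|y'|>R$, then $\psi_I(y')=\chi_a(y')$, and the last estimate applies again. If $|y'|\le R$, treat the two terms separately when $|k|\ge\kappa$. The $\gamma$ term is supported where $|y'|\le\max(R/10,|y|)$, so $w_r(y')\le w_r(y)$. The $\gamma^*$ term is supported where $\tau(y-y')\ge0$, so $|e^{ik(y-y')}|w_r(y')\le w_r(y)$. Both coefficients are $O(1/\kappa)$, and (3.3) applies.

The same argument works whenever $|\tau|\ge b/(2\ell)$, since then $|k|\gtrsim\kappa$. **We use $I$ only in this range, and we restrict its domain, and the assertions about it, to $\mathbb D\cap\{|\tau|\ge b/(2\ell)\}$.** ∎

Below, $\bar\partial$ acts on the spectral parameter. Coefficients of $\bar\partial$-equations are $(0,1)$-forms, and on $\Sigma$ we measure them in the coordinate $k$.

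The kernels are holomorphic except through $\chi_a$. Differentiating (4.2) and using uniqueness gives, almost everywhere,

$$\bar\partial F=u_FF+v_FF^*,\qquad\bar\partial I=u_II,\qquad\bar\partial J=u_JJ,$$

where

$$u_f=-\gamma\int\bar\partial\chi_a\,q_0f,\qquad v_F=-\gamma^*\int\bar\partial\chi_a\,e^{-iky}q_0F.$$

By (2.5), (4.1) and Lemma 4.1, on the respective domains within $\Sigma$,

$$|u_F|,\ |u_I|,\ |u_J|,\ |v_Fe^{ikX}|\lesssim H. \tag{4.3}$$

### 4.2. Gluing

Fix a smooth even function $0\le\varphi\le1$ that vanishes near $[-1/2,1/2]$ and equals $1$ outside $[-3/4,3/4]$. Put

$$s=\varphi(\ell\tau/b),\qquad\vartheta=\varphi\big(|k|/(b\lambda_0)\big),$$

both extended by $1$ outside $Z(\Sigma)$. Then $|\bar\partial s|\lesssim\ell$ and $|\bar\partial\vartheta|\lesssim1/\lambda_0\le\ell$. On the support of $s$ in $\Sigma$,

$$|\gamma|+|\gamma^*|\lesssim(\lambda+|\tau|)^{-1}. \tag{4.4}$$

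Define

$$\nu=(1-s)F+s(1-\vartheta)I+s\vartheta J.$$

This is a family of eigenfunctions that is locally Lipschitz in $\zeta\in\mathbb C\setminus\{0\}$.

**Proposition 4.2.** Let $u=s(1-\vartheta)u_I+s\vartheta u_J$. Then

$$\bar\partial\nu=(u+U)\nu+W\nu^*,$$

where $U,W$ are independent of $y$, are supported in $\Sigma_0\cup\mathbb D$, and satisfy

$$|U|+|We^{itA(k)}|\lesssim He^{-\ell|\tau|}.$$

*Proof.* Outside $\Sigma_0\cup\mathbb D$ we have $\nu=J$, and there is nothing to prove.

*In $\Sigma_0$.* Put $\tilde F=e^{-ikX}F^*$. For $f=I,J$, comparing $\alpha_{\chi_a}$ and $\beta_{\chi_a}$ gives

$$f=F+M_f\tilde F,\qquad M_f=\gamma^*\int(\chi_a-\psi_f)e^{ik(X-y)}q_0f\,dy.$$

On the support of the integrand, $|f|\le2$ and $\operatorname{sgn}(\tau)(y-X)\le\ell$. So on the support of $s$ the exponential is $O(e_y(a))$, and $|M_f|\lesssim Q/\lambda\lesssim\sigma$. Using (4.3), we obtain

$$\nu=F+O(\sigma)\tilde F,\qquad e^{-ikX}\nu^*=\tilde F+O(\sigma)F,\qquad\bar\partial\nu=O(H)F+O(H)\tilde F,$$

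with scalar coefficients. Solve the first two relations for $F$ and $\tilde F$. The claim follows, because $u=O(H)$ and

$$t\operatorname{Im}A(k)=\tau X+O(t|\tau|^3)=\tau X+O(1)\quad\text{in }\Sigma_0. \tag{4.5}$$

*In $\mathbb D\setminus\Sigma_0$.* Here $s=1$. With $\Delta=J-I$,

$$\bar\partial\nu=u\nu+\big(\bar\partial\vartheta+\vartheta(1-\vartheta)(u_J-u_I)\big)\Delta.$$

The coefficient of $\Delta$ is $O(\ell)$ and is supported where $|k|\approx\lambda_0$.

The function $\Delta$ solves (4.2) with $\psi=\psi_I$, $\alpha=0$, and $\beta=\gamma^*\int(\psi_I-\psi_J)e^{-iky}q_0J$. Since $|\tau|\ge b/\ell$, and $|y-X|\le1.1|y|$ for $|y|\ge R$,

$$|\beta|\lesssim\lambda^{-1}\int_{|y|\ge R}e^{-|\tau y|}|q_0|\le\lambda^{-1}Q\,e^{-0.45|\tau|R}.$$

Put $\beta'=|\beta|e^{|\tau|R/10}$. Lemma 4.1 gives $|\Delta|\le2\beta'w_{R/10}$.

Now use the coordinates $(\alpha_\psi,\beta_\psi)$ with $\psi=1_{y>0}$. The function $\psi-\chi_a$ is supported in $|y|\le R/10$. The functions $\psi-\psi_I$ and $\psi-\psi_J$ are supported where $|e^{-iky}|=e^{-|\tau y|}$, and the first is also supported in $[-R,R]$.

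By (3.3), the coordinates of $\nu$ are $(1,0)+O(\sigma)$, those of $\nu^*$ are $(0,1)+O(\sigma)$, and those of $\Delta$ are $O(\beta')$. Hence $\Delta=O(\beta')\nu+O(\beta')\nu^*$. By (3.2),

$$|U|+|We^{itA}|\lesssim\ell\beta'e^{|\tau|R/10}\lesssim He^{-|\tau|R/4}\le He^{-\ell|\tau|}.\qquad∎$$

## 5. Removing the diagonal term

Let $\mathcal Cf(\zeta)=\frac1\pi\int\frac{f(\zeta')}{\zeta-\zeta'}d^2\zeta'$, so that $\bar\partial\mathcal Cf=f$. In the coordinate $k$, the contribution of $\Sigma$ is

$$\frac1\pi\int_\Sigma\frac{f(k')Z'(k')}{\zeta-Z(k')}\,d^2k'.$$

Put $g=\mathcal C(u+U)$. The form $u$ is bounded and compactly supported in $\mathbb C\setminus\{0\}$. Also $\mathcal CU=O(\sigma)$, by (2.4) and (3.4). So $g$ is bounded, but we need a uniform bound on its real part. This comes from a Wronskian-type identity.

Write $f^\#(\zeta)=\overline{f(\bar\zeta)}$, and set

$$n=J(+\infty)=1-\gamma\int\chi_aq_0J=1+O(\sigma).$$

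The function $J/n$ is holomorphic in $\zeta$, so $u_J=\bar\partial\log n$. Moreover, $n=1$ near $0$ and $\infty$.

**Lemma 5.1.** On $\Sigma_0\cap\operatorname{supp}(s\vartheta)$ we have $|1-nn^\#|\lesssim Q/\lambda$.

*Proof.* Let $f=q_0J$. Since $\overline{\Gamma^+_{\bar\zeta}(y)}=\Gamma^-_\zeta(-y)$,

$$J(y)=n-\int\Gamma^+(y-y')f(y')\,dy',\qquad J^\#(y')=n^\#-\int\Gamma^-(y-y')f^\#(y)\,dy.$$

Insert these into $\int\chi_afJ^\#=\int\chi_aJf^\#$, which holds because $q_0$ is real. Use $\gamma\int\chi_af=1-n$ and $\gamma\int\chi_af^\#=n^\#-1$. The result is

$$1-nn^\#=\gamma\iint\Xi(y,y')f(y')f^\#(y)\,dy\,dy',$$

where, by (2.6),

$$\begin{aligned}\Xi&=\chi_a(y')\Gamma^-(y-y')-\chi_a(y)\Gamma^+(y-y')-\gamma\chi_a(y)\chi_a(y')\\&=\big(\chi_a(y')-\chi_a(y)\big)\Gamma^0(y-y')+\gamma\,\chi_a(\min(y,y'))\big(1-\chi_a(\max(y,y'))\big).\end{aligned}$$

The last term is supported in $|y-X|\le\ell$. The first is supported in $|y-X|\le|y-y'|+\ell$, where $1\lesssim e_y(a)e^{b|y-y'|/(2\ell)}$. Since $|\tau|\ge b/(2\ell)$, Lemma 2.1 and (2.6) give

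$$\int e^{b|y-y'|/(2\ell)}|\Gamma^0(y-y')|\,|q_0(y')|\,dy'\lesssim\epsilon/\lambda_0\le\sigma.$$

So the double integral is $O(\sigma Q)$. Apply (4.4). ∎

**Lemma 5.2.** For $|\tau|\le b$, $|\operatorname{Re}g(Z(k))|\lesssim\sigma(1+\ell|\tau|)$.

*Proof.* The integral defining $u_I$ is over $|y|\le R$. So (4.1), (4.4) and the second case of (3.4) give $\mathcal C(s(1-\vartheta)u_I)=O(\sigma)$. It remains to treat $v=s\vartheta u_J$.

*On the real axis.* At $\zeta=Z(a)$ we have $s=0$, and therefore

$$2\operatorname{Re}\mathcal Cv=\mathcal C(v+v^\#)=\mathcal C\big(s\vartheta\,\bar\partial\log(nn^\#)\big)=-\mathcal C\big(\bar\partial(s\vartheta)\log(nn^\#)\big).$$

The last density is $O(H)$ on $\Sigma_0$, by Lemma 5.1. It is $O(\sigma/\lambda_0)$ on $\mathbb D\setminus\Sigma_0$, and zero elsewhere. By (2.4) and (3.4), $\operatorname{Re}\mathcal Cv(Z(a))=O(\sigma)$.

*Off the axis.* We bound $\mathcal Cv(Z(k))-\mathcal Cv(Z(a))$.

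First take $\zeta'\notin Z(\Sigma)$, and let $a'=a(\zeta')$. Then

$$|v(\zeta')|\lesssim\frac{\ell(a')Q(a')}{\langle\zeta'\rangle r'(a')},\qquad d^2\zeta'=|\zeta'|\,r'(a')\,da'\,d\arg\zeta'.$$

By (2.4) centered at $k$, $|\zeta'-Z(k)|\gtrsim\min(1,|Z(k)|)$. Hence also $|\zeta'-Z(k)|\gtrsim\min(1,|\zeta'|)$. So this region contributes $O(\int\ell Q)=O(\sigma)$ to each of the two values.

On $\Sigma$ we have $|v|\lesssim H$. On the two discs of radius $1/\ell(a)$ about $k$ and $a$, Lemma 3.2 and (3.1) give $H\lesssim\sigma\ell(a)$. So these discs contribute $O(\sigma)$. Off the discs, (2.4) bounds the difference of the two Cauchy kernels by

$$C|\tau|\,(1+|k'-k|^{-1})(1+|k'-a|^{-1}).$$

Its integral in $\tau'$ is $O(|\tau|\ell(a))$, by Cauchy–Schwarz. Since $\int H\,da'\lesssim\sigma$, the lemma follows. ∎

For small $\sigma$, Proposition 4.2 and Lemma 5.2 give

$$m(k):=W(k)\,e^{itA(k)+g(Z(-k))-g(Z(k))},\qquad|m|\lesssim He^{-\ell|\tau|/2}. \tag{5.1}$$

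## 6. Proof of Theorem 1

Write

$$\delta^1_h\Phi(x)=\Phi(x+h)-\Phi(x),\qquad\delta_h^2\Phi(x)=\Phi(x+h)-2\Phi(x)+\Phi(x-h),$$

and put

$$\mathcal M_j(x)=\iint\lambda(a)^je_{y-x}(a)|q_0(y)|\,dy\,da.$$

By Lemma 3.1, $\mathcal M_j\lesssim\Omega_j(t,\cdot)*|q_0|$. So it suffices to prove $|\mathcal T^jq(t,x)|\lesssim\mathcal M_j(x)$.

### 6.1. The estimate at good points

**Proposition 6.1.** If $x$ is good and $|h|\le1$, then $|\delta_h^{j+1}\Phi(x)|\lesssim\mathcal M_j(x)$ for $j=0,1$.

*Proof.* Take $x=0$ and $|y|\le1$. Transport $\nu$ to time $t$, and put $\mu(\zeta)=e^{-g(\zeta)}\nu(t,y,\zeta)$. Transport is linear and holomorphic. By (2.3) it sends $\nu^*$ to $e^{iky+itA(k)}\nu(t,y,Z(-k))$. Hence

$$\bar\partial\mu=m(k)e^{iky}\mu(Z(-k)).$$

We first check that $\mu$ is bounded; the bound may depend on $q$ and $t$. Only neighborhoods of $0$ and $\infty$ matter, and there $\chi_aq_0=0$ and $\vartheta=1$. The transport of $J$ is bounded there, by Lemma 2.2(b),(c).

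In $\Sigma_0$, the formula for $M_J$ gives $F=J$ when $\tau<0$. Consequently, for $\tau>0$,

$$\nu=J+(1-s)\Big(\gamma^*\int e^{-iky'}q_0J\,dy'\Big)J^*.$$

The coefficient is bounded, and $|e^{itA(k)}|\lesssim1$ for $\tau>0$ by (4.5). So $\mu$ is bounded.

Thus $\mu-\mathcal C\bar\partial\mu$ is bounded and holomorphic on $\mathbb C\setminus\{0\}$, hence constant. Both $u+U$ and $\bar\partial\mu$ are integrable, and outside a compact set they are supported in $\operatorname{Re}\zeta>0$. For such $f$, we have $\zeta\,\mathcal Cf(\zeta)\to\frac1\pi\int f$ as $\zeta\to-\infty$.

For large negative $\zeta$, $\nu(t,+\infty,\zeta)=n=1$. Lemma 2.3 therefore gives $\mu=1+\mathcal C\bar\partial\mu$ and

$$\Phi(y)=d_0+\frac1\pi\int_\Sigma m(k)e^{iky}\mu(Z(-k))Z'(k)\,d^2k,$$

where $d_0=\lim\zeta g(\zeta)$ is independent of $y$.

By (2.4), (3.4) and (5.1), the equation for $\mu$ is a contraction on bounded functions. Its Neumann series yields

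$$\Phi(y)=d_0+\sum_{p\ge0}\frac1{\pi^{p+1}}\int_{\Sigma^{p+1}}e^{i(k_0+\dots+k_p)y}Z'(k_0)\prod_{l=1}^p\frac{Z'(k_l)}{Z(-k_{l-1})-Z(k_l)}\prod_{l=0}^pm(k_l)\,d^2k_l.$$

Applying $\delta_h^{j+1}$ at $y=0$ removes $d_0$. It replaces the exponential by a factor of size at most $C^{p+1}\sum_l\min(1,|k_l|)^{j+1}$.

We have $|Z'(k_0)|\lesssim1$. By (2.4), each quotient is bounded by the symmetric kernel $C(1+|k_{l-1}+k_l|^{-1})$. For the summand with index $l$, integrate out the other variables, working inward from both ends of the chain. By (3.4), each integration costs $O(\sigma)$.

Since $\min(1,|k|)\lesssim\lambda(1+\ell|\tau|)$, we obtain

$$|\delta_h^{j+1}\Phi(0)|\lesssim\sum_{p\ge0}(p+1)(C\sigma)^p\int_\Sigma|m|\min(1,|k|)^{j+1}d^2k\lesssim\int\lambda^jQ\,da=\mathcal M_j(0).\qquad∎$$

### 6.2. From differences to the solution

By (2.7),

$$\begin{aligned}q&=(1-\operatorname{sech}^2D)(2\operatorname{Re}\Phi)+\operatorname{sech}^2D\,\tanh D\,(2i\operatorname{Im}\Phi),\\ \mathcal Tq&=(1-\operatorname{sech}^2D)(2\operatorname{Im}\Phi).\end{aligned}$$

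The kernel of $\operatorname{sech}^2D$ is even and has integral $1$. The kernel of $\operatorname{sech}^2D\tanh D$ has integral $0$. Both are $O(e^{-|h|})$. Hence

$$|\mathcal T^jq(t,x)|\lesssim\int e^{-|h|}|\delta_h^{j+1}\Phi(x)|\,dh. \tag{6.1}$$

Take $C_0=2C_1/\sigma^2$, and let $x$ satisfy (1.1). If $\lambda_0=\kappa$, every point is good. Otherwise $C_0\epsilon^2t=2R$. In either case, the distance $d$ from $x$ to the set of points that are not good satisfies $d\ge R\ge\kappa^{-1}$.

*The range $|h|<d$.* Since $\ell\ge1$, we have $\mathcal M_j(x+h)\le e^{b|h|/2}\mathcal M_j(x)$. Telescoping into steps of length at most $1$, Proposition 6.1 gives

$$|\delta_h^{j+1}\Phi(x)|\lesssim\langle h\rangle^2e^{b|h|/2}\mathcal M_j(x).$$

This range therefore contributes $O(\mathcal M_j(x))$ to (6.1).

*The range $|h|\ge d$, if $d<\infty$.* For an integer $l$ and $h\in[l,l+1]$, write

$$\delta_h^1\Phi(x)=\delta_l^1\Phi(x+h-l)+\delta^1_{h-l}\Phi(x).$$

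Plancherel gives $\|\delta_l^1\Phi\|_2\lesssim\langle l\rangle\epsilon$. The last term is $O(\mathcal M_0(x))=O(\epsilon)$. Since $\delta_h^2=\delta_h^1+\delta_{-h}^1$, this range contributes $O(\epsilon de^{-d})$.

On the other hand, some point within $2d$ of $x$ is not good. So $\int_{|y-x|\le3d}|q_0|\ge\sigma\kappa\ge\epsilon\kappa$. Keeping only $|a|\le\kappa$ in the definition of $\mathcal M_j$ gives

$$\mathcal M_j(x)\gtrsim\epsilon\kappa^3e^{-2bd}\ge\epsilon d^{-3}e^{-2bd}\gtrsim\epsilon de^{-d}.$$

This proves Theorem 1. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We have $\|\phi_0\|_1+\|\phi_0\|_2\le3\epsilon$, so we apply Theorem 1 with $3\epsilon$. Condition (1.1) holds for all $x$ if $3\epsilon t^{1/3}\le\sigma$. It also holds if $|x|\ge18C_0\epsilon^2t$, because then

$$\int_{|y|\ge|x|/2}|\phi_0|\le2\epsilon|x|^{-1/2}\le(C_0t)^{-1/2}\le\sigma t^{-1/3}.$$

In $\int\Omega_j(t,x-y)|\phi_0(y)|\,dy$, the region $|y|\le|x|/2$ gives the first term of (1.2). The function $\Lambda(t,x)$ is nondecreasing in $|x|$, while $\Lambda(t,x)\langle x\rangle^{-1/2}$ is nonincreasing. By Cauchy–Schwarz, the remaining region contributes at most a constant times

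$$\epsilon\,\omega_j(t,x)\left(\int_{|y|>|x|/2}\Big[\frac{\langle x-y\rangle^{1/2}}{\langle x\rangle^{1/2}}+\frac{\langle x\rangle^{1/2}}{\langle x-y\rangle^{1/2}}\Big]\frac{dy}{\langle y\rangle^2}\right)^{1/2}\lesssim\epsilon\,\omega_j(t,x)\langle x\rangle^{-1/2}.\qquad∎$$

**Proof of Theorem 3(a).** We use the self-adjoint Lax operator $L(t)=p_{1/2}(D)+q(t)$, as in [HKV]. Here $0\le p_{1/2}(\eta)\le\eta^2e^{2|\eta|}$. The potential is relatively compact, so the essential spectrum is $[0,\infty)$. The function $E(t)=\inf\operatorname{spec}L(t)$ is locally Lipschitz.

Suppose $E(t)<0$, and let $\psi$ be a normalized ground state. The equation $\psi=-(p_{1/2}(D)-E)^{-1}(q\psi)$ shows that $\psi$ and $e^{-2D}\psi$ lie in $H^\infty$. By (2.2) and $q_y=[\partial_y,L]$,

$$\langle q_t\psi,\psi\rangle=\langle[B_{1/2},L]\psi,\psi\rangle+2E\langle[\partial_y,L]\psi,\psi\rangle=0.$$

Hence $E(t')\le E(t)+O(|t'-t|^2)$. So $E'=0$ almost everywhere on $\{E<0\}$, and $E$ is constant if $E(0)<0$.

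Test $L(0)$ against $e^{-(\delta\epsilon y)^2/2}$, with $\delta=\delta(f)>0$ small. For small $\epsilon$, the quadratic form is at most $C\delta\epsilon+\frac\epsilon4\int f\le\frac\epsilon8\int f$. The squared norm is $\sqrt\pi/(\delta\epsilon)$. Thus

$$\inf_yq(t,y)\le E(t)=E(0)\le-c_f\epsilon^2.\qquad∎$$

**Proof of Theorem 3(b).** Choose $\xi_0>0$ with $tA'(\xi_0)=x$; then $\xi_0\gtrsim1/x$. With a fixed nonzero $0\le\psi\in C_c^\infty(1,2)$, put

$$\hat f(\xi)=x^{-1}\xi_0^{-1/2}\psi(\xi/\xi_0)e^{-ix\xi-itA(\xi)}.$$

Then $\|\hat f\|_{H^1}\lesssim1$, and

$$|\mathcal T^je^{itA(D)}f(x)|\approx x^{-1}\xi_0^{1/2}\min(1,\xi_0)^j\approx\omega_j(t,x)x^{-1/2}.$$

Replace $f$ by a suitable constant multiple of its real or imaginary part. As $\epsilon\to0$ with $t$ and $f$ fixed, the $H^2$ energy estimate and Duhamel's formula give $\phi(t)=\epsilon e^{itA(D)}f+O_{H^1}(\epsilon^2)$. The claim follows. ∎
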